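\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\sk}{\mathfrak s}
\newcommand{\ck}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Rotating Coframes on Generalized Cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of B\"ar, Gauduchon and Moroianu that a
solution of the Gauss and Codazzi-Mainardi equations determines an explicit
metric of constant curvature on a cylinder.
After a rotation which mixes the coframe with the second fundamental form,
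these equations are the structure equations of the cylinder.
The proof involves no integration and no Bianchi identity, and it is the same
for all dimensions, signatures and values of the curvature.
We deduce the fundamental theorem of hypersurface theory.
The same coframe extends generalized Killing spinors for Codazzi tensors to
parallel spinors without any use of curvature.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this paper we compute the curvature of one particular generalized cylinder.
Let $A$ be a symmetric endomorphism field on a semi-Riemannian manifold
$(M,g)$, and let $\sk$ and $\ck$ be the sine and cosine functions belonging to
a curvature $\kappa\in\RR$.
Near $\{0\}\times M$ in $\RR\times M$ consider the metric
$$
dt^2+g\big((\ck(t)\id-\sk(t)A)^2\,\cdot\,,\,\cdot\,\big).
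$$
B\"ar, Gauduchon and Moroianu showed that it has constant sectional curvature
$\kappa$ if $A$ satisfies the Gauss and Codazzi-Mainardi equations
\cite[Thm.~7.2]{BGM}.
We call this the {\em cylinder theorem}.
It is their explicit form of the fundamental theorem of hypersurface theory,
and we take it, together with its corollaries, as the main theorem of
\cite{BGM}.
The results of that paper on the Dirac operator and on the space of Lorentzian
metrics are independent of it and are not treated here.

In Section~\ref{secstructure} we recall Cartan's two structure equations.
They are the only geometric input to our proof of the cylinder theorem.

Section~\ref{seccylinder} contains this proof.
We take an orthonormal coframe $\theta$ of $M$, put $\alpha=\theta\circ A$,
and rotate the pair $(\theta,\alpha)$ by the angle $t$.
The first rotated form completes $dt$ to an orthonormal coframe of the
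cylinder.
The second one completes the connection matrix of $M$ to that of the cylinder.
The hypotheses then say, block by block, that the torsion vanishes and that
the curvature is $\kappa$.

This should be compared with the two proofs that we know in the same
generality.
The one in \cite{BGM} starts from curvature formulas for arbitrary metrics
$dt^2+g_t$, derived from the Gauss, Codazzi-Mainardi and Riccati equations of
the slices.
One block of the curvature tensor is computed from $\dot g_t$ and $\ddot g_t$.
The other two are propagated from $t=0$ by two successive systems of
differential equations, which come from the second Bianchi identity.
None of these steps occurs below.
The other proof first constructs an immersion by the classical method, see
\cite[Ch.~VII.7]{KN} or, in the language of flat bundles,
\cite[Sec.~5.2]{BB}.
One checks that a connection on $TM\oplus\RR^2$ is flat, integrates it,
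extracts a hypersurface of a model space, and pulls back the ambient metric by
the normal exponential map.
The first of these four steps is a block matrix computation of about the size
of our whole proof, and the other three are no longer needed for the cylinder
theorem.

The ingredients of our argument are not new.
The rotation is the classical passage to parallel hypersurfaces.
That the connection matrix of $M$ can be kept fixed reflects the known fact
that an invertible Codazzi tensor $B$ conjugates the Levi-Civita connections
of $g$ and $g(B\,\cdot,B\,\cdot)$, see \cite{H} and \cite[Sec.~3.1]{BM}.
The plan of reaching the fundamental theorem through an ambient metric is
attributed in \cite{BGM} to Petersen \cite[p.~95]{P}; compare also \cite{T,J}.
For surfaces in Euclidean 3-space it was carried out in coordinates by Ciarlet
and Larsonneur \cite{CL}.
Closest to us in method are L\'eonard-Fortun\'e, Miara and Vall\'ee
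\cite{LMV}, who treat that same case with moving frames.
A related coframe computation for a Codazzi tensor on the 2-sphere appears in
\cite[App.~B]{GLZ}.

In Section~\ref{secimmersion} we deduce the fundamental theorem in its local
and global forms, including uniqueness.
Producing a map does require an integration.
As in \cite{BGM}, it is confined to the classical description of manifolds of
constant curvature, whose proof we include.
We claim no novelty for this step.
If only the immersion is wanted, the flat bundle argument is of comparable
length; the saving lies in the cylinder theorem.

In Section~\ref{secspinor} we recover the second embedding result of
\cite{BGM}, which concerns generalized Killing spinors.
The proofs in \cite[Thm.~8.1]{BGM} and \cite[Sec.~2.3]{BM} use the curvature
of the cylinder.
In our coframe the equation for a parallel spinor with components independent
of $t$ is the given equation on $M$.

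%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The structure equations}
\label{secstructure}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we fix our notation for moving frames.
Let $(M^n,g)$ be a semi-Riemannian manifold, and give $\RR^n$ the inner
product $\la v,w\ra=\sum_i\eps_iv^iw^i$, $\eps_i=\pm1$, of the same signature.
For a column $v$ let $v^*$ be the row with $v^*w=\la v,w\ra$.
A matrix $a$ is {\em skew} if $\la av,w\ra=-\la v,aw\ra$.
Matrix-valued 1-forms are multiplied by the rule
$(\beta\wedge\gamma)(X,Y)=\beta(X)\gamma(Y)-\beta(Y)\gamma(X)$.

An {\em orthonormal coframe} is a locally defined $\RR^n$-valued 1-form
$\theta$ with $g(X,Y)=\la\theta(X),\theta(Y)\ra$.
A connection $\nabla$ is described by the matrix $\omega$ of 1-forms with
$$
\theta(\nabla_XY)=d_X(\theta(Y))+\omega(X)\theta(Y).
$$
It is metric if and only if $\omega$ is skew.
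Cartan's structure equations state that its torsion is represented by
$d\theta+\omega\wedge\theta$ and its curvature
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ by $d\omega+\omega\wedge\omega$.
Thus the Levi-Civita connection is given by the unique skew $\omega$ with
\begin{equation}\label{first}
d\theta+\omega\wedge\theta=0 .
\end{equation}
For this connection, an endomorphism field $B$, and $\beta=\theta\circ B$, the
definitions give
\begin{align}
(d\beta+\omega\wedge\beta)(X,Y)
  &=\theta\big((\nabla_XB)Y-(\nabla_YB)X\big),\label{dict1}\\
(\beta\wedge\beta^*)(X,Y)\,\theta(V)
  &=\theta\big(g(BY,V)BX-g(BX,V)BY\big).\label{dict2}
\end{align}
By \eqref{dict2} with $B=\id$, the metric has constant sectional curvature
$\kappa$ if and only if
\begin{equation}\label{second}
d\omega+\omega\wedge\omega=\kappa\,\theta\wedge\theta^* .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
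\section{The cylinder of constant curvature}
\label{seccylinder}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\kappa\in\RR$.
The functions $\sk(t)=\sin(\sqrt\kappa\,t)/\sqrt\kappa$ and
$\ck(t)=\cos(\sqrt\kappa\,t)$, read as $t$ and $1$ for $\kappa=0$, are real
for either sign of $\kappa$ and satisfy
$$
\sk'=\ck,\qquad \ck'=-\kappa\sk,\qquad \ck^2+\kappa\sk^2=1 .
$$

\begin{thm}[{\cite[Thm.~7.2]{BGM}}]\label{main}
Let $A$ be a symmetric endomorphism field on a semi-Riemannian manifold
$(M^n,g)$ such that
\begin{align}
(\nabla_XA)Y&=(\nabla_YA)X,\label{codazzi}\\
R(X,Y)V&=g(AY,V)AX-g(AX,V)AY+\kappa\big(g(Y,V)X-g(X,V)Y\big)\label{gauss}
\end{align}
for all tangent vectors $X,Y,V$.
Put $B_t=\ck(t)\id-\sk(t)A$ and $g_t(X,Y)=g(B_t^2X,Y)$.

Then $dt^2+g_t$ has constant sectional curvature $\kappa$ on the whole open
set $\cZ\subset\RR\times M$ where $B_t$ is invertible.
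\end{thm}

\begin{proof}
Let $\theta$ be an orthonormal coframe of $M$ with Levi-Civita matrix
$\omega$, and put $\alpha=\theta\circ A$.
By \eqref{first}--\eqref{dict2} and the hypotheses,
\begin{equation}\label{hyp}
d\theta+\omega\wedge\theta=0,\qquad
d\alpha+\omega\wedge\alpha=0,\qquad
d\omega+\omega\wedge\omega=\alpha\wedge\alpha^*+\kappa\,\theta\wedge\theta^*.
\end{equation}
We pull these forms back to $\cZ$ and define there
$$
\theta_t=\ck\,\theta-\sk\,\alpha,\qquad
\alpha_t=\kappa\sk\,\theta+\ck\,\alpha .
$$
The $t$-derivatives of these two forms are $-\alpha_t$ and $\kappa\theta_t$.
Hence the first two equations in \eqref{hyp} give
\begin{equation}\label{linear}
d\theta_t+\omega\wedge\theta_t=\alpha_t\wedge dt,\qquad
d\alpha_t+\omega\wedge\alpha_t=-\kappa\,\theta_t\wedge dt .
\end{equation}
We also have
\begin{equation}\label{quadratic}
\alpha_t^*\wedge\theta_t=0,\qquad
\alpha_t\wedge\alpha_t^*+\kappa\,\theta_t\wedge\theta_t^*
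=\alpha\wedge\alpha^*+\kappa\,\theta\wedge\theta^* .
\end{equation}
The first identity says that $B_t(\kappa\sk\id+\ck A)$ is symmetric, which is
true of every polynomial in $A$.
In the second one the mixed terms cancel and the others carry the factor
$\ck^2+\kappa\sk^2=1$.

Now put
\begin{equation}\label{frame}
\Theta=\begin{pmatrix}dt\\ \theta_t\end{pmatrix},\qquad
\Omega=\begin{pmatrix}0&\alpha_t^*\\ -\alpha_t&\omega\end{pmatrix}.
\end{equation}
Since $\theta_t=\theta\circ B_t$, the form $\Theta$ is an orthonormal coframe
for $dt^2+g_t$.
The matrix $\Omega$ is skew, and the left hand equations in \eqref{linear} and
\eqref{quadratic} give
$$
d\Theta+\Omega\wedge\Theta=
\begin{pmatrix}\alpha_t^*\wedge\theta_t\\
d\theta_t+\omega\wedge\theta_t-\alpha_t\wedge dt\end{pmatrix}=0 .
$$
So $\Omega$ is the Levi-Civita matrix of $\Theta$.
By the right hand equations in \eqref{hyp}, \eqref{linear} and
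\eqref{quadratic}, the two lower blocks of $d\Omega+\Omega\wedge\Omega$ are
$$
-d\alpha_t-\omega\wedge\alpha_t=\kappa\,\theta_t\wedge dt,\qquad
d\omega+\omega\wedge\omega-\alpha_t\wedge\alpha_t^*
=\kappa\,\theta_t\wedge\theta_t^* .
$$
These are the lower blocks of $\kappa\,\Theta\wedge\Theta^*$.
Both matrices are skew, so their top rows agree as well.
This is \eqref{second} for $\cZ$.
\end{proof}

\begin{remark}\label{onlycodazzi}
The Gauss equation \eqref{gauss} was used only for the last block.
Hence $\Omega$ is the Levi-Civita matrix of $\Theta$ for every symmetric
solution $A$ of \eqref{codazzi}, and in this generality the proof shows
$$
d\Omega+\Omega\wedge\Omega-\kappa\,\Theta\wedge\Theta^*=
\begin{pmatrix}0&0\\
0&d\omega+\omega\wedge\omega-\alpha\wedge\alpha^*-\kappa\,\theta\wedge\theta^*
\end{pmatrix}.
$$
The left hand side represents the tensor which is controlled by differential
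equations in \cite[Lemma~7.3]{BGM}.
In the coframe $\Theta$ it does not depend on $t$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Immersions into the model spaces}
\label{secimmersion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now pass from the cylinder to the fundamental theorem.
We identify $M$ with $\{0\}\times M$.
The first column of $\Omega$ shows that $\nabla^\cZ_X\partial_t=-AX$ at $t=0$.
So $M$ is a hypersurface of $\cZ$ with induced metric $g$, unit normal
$\partial_t$ and Weingarten map $A$.
Let $\cZ_0$ be the set of all $(t,x)$ such that $(\tau t,x)\in\cZ$ for
$0\le\tau\le1$.
It is open and has $M$ as a deformation retract.

Let $(r,s)$ be the signature of $g$, where $r$ counts the positive directions.
The {\em model space} $\MM=\MM^{r+1,s}_\kappa$ is $\RR^{r+1,s}$ if $\kappa=0$.
Otherwise it is a connected component of the quadric $\la y,y\ra=1/\kappa$ in
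$\RR^{r+2,s}$ for $\kappa>0$ and in $\RR^{r+1,s+1}$ for $\kappa<0$.
It has constant curvature $\kappa$, and each linear isometry between two of
its tangent spaces is the differential of an isometry of $\MM$, see
\cite[Ch.~4]{ON}.
The next lemma and its proof are classical, compare \cite[Ch.~2]{W}.

\begin{lemma}\label{develop}
Let $\cY$ be a connected semi-Riemannian manifold of constant curvature
$\kappa$ and let $L:T_z\cY\to T_q\MM$ be an isometric isomorphism.
Then at most one local isometry $\Phi:\cY\to\MM$ satisfies $\Phi(z)=q$ and
$d\Phi_z=L$.
If $\cY$ is simply connected, then $\Phi$ exists.
\end{lemma}

\begin{proof}
The set where two local isometries agree to first order is closed.
It is open because they commute with the exponential maps.
This proves uniqueness.

For $v,w\in T_z\cY$ with $v$ small we have $(d\exp_z)_vw=J(1)$, where $J$ is
the Jacobi field along $\tau\mapsto\exp_z(\tau v)$ with $J(0)=0$ and
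$J'(0)=w$.
After parallel transport to $T_z\cY$ the Jacobi equation reads
$J''=\kappa(\la J,v\ra v-\la v,v\ra J)$.
So the pull-back of the metric by $\exp_z$ is determined by $\kappa$ and the
inner product of $T_z\cY$.
The same holds for $\MM$, and therefore $\exp_q\circ L\circ\exp_z^{-1}$ is a
local isometry near $z$.

This argument applies at every point, so $\cY$ is covered by connected open
sets $U$ with local isometries $\phi_U:U\to\MM$.
By uniqueness and the homogeneity of $\MM$ stated above, each germ of a local
isometry at a point of $U$ is the germ of $h\circ\phi_U$ for exactly one
isometry $h$ of $\MM$.
Hence these germs form a covering space of $\cY$.
If $\cY$ is simply connected, the sheet through the germ of
$\exp_q\circ L\circ\exp_z^{-1}$ defines $\Phi$.
\end{proof}

By a {\em realization} of $(M,g,A)$ we mean an isometric immersion
$f:M\to\MM$ together with a unit normal field $N$ whose Weingarten map is $A$.

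\begin{cor}[{\cite[Thm.~7.1, Cor.~7.4, Cor.~7.5]{BGM}}]\label{fundamental}
Let $(M,g)$ and $A$ be as in Theorem~\ref{main}.
Let $p\in M$ and $q\in\MM$, let $F:T_pM\to T_q\MM$ be a linear isometric
embedding, and let $\xi\in T_q\MM$ be a unit vector orthogonal to its image.

{\rm (i)}
Some neighborhood of $p$ has a realization $(f,N)$ such that $f$ is an
embedding, $f(p)=q$, $df_p=F$ and $N(p)=\xi$.
Two realizations with these initial values agree near $p$.

{\rm (ii)}
If $M$ is connected and simply connected, then $M$ has exactly one realization
with these initial values.
Any two realizations of $M$ differ by an isometry of $\MM$.
\end{cor}

\begin{proof}
An immersion is locally an embedding, so (i) follows from (ii) applied to
small balls around $p$.
In case (ii) the manifold $\cZ_0$ is connected and simply connected.
Define $L$ on $T_p\cZ_0$ by $L(a\partial_t+X)=a\xi+FX$.
Theorem~\ref{main} and Lemma~\ref{develop} provide a local isometry
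$\Phi:\cZ_0\to\MM$ with $\Phi(p)=q$ and $d\Phi_p=L$.
Then $f=\Phi|_M$ and $N=d\Phi(\partial_t)|_M$ form the desired realization.

Conversely, let $(f,N)$ be any realization with the given initial values, and
regard $f$ and $N$ as maps into the vector space containing $\MM$.
If $\kappa\ne0$, then $f$ is orthogonal to $df$ and to $N$, hence also to
$dN$.
So in all cases $dN$ is tangent to $\MM$ and equals $-df\circ A$.
The map $\Phi'(t,x)=\ck(t)f(x)+\sk(t)N(x)$ takes values in $\MM$ and satisfies
$$
d\Phi'(X)=df(B_tX)\quad\text{for }X\in TM,\qquad
d\Phi'(\partial_t)=\ck N-\kappa\sk f .
$$
The last vector is a unit vector orthogonal to the image of $df$.
Thus $\Phi'$ is a local isometry on $\cZ_0$ with $\Phi'(p)=q$ and
$d\Phi'_p=L$.
By the lemma $\Phi'=\Phi$, and this determines $f$ and $N$.
Finally, the initial values of any two realizations can be matched by an
isometry of $\MM$.
\end{proof}

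The normal $\xi$ has to be part of the data, also in \cite[Cor.~7.4]{BGM}.
Indeed, the reflection of $\MM$ which fixes $q$ and $F(T_pM)$ turns one
realization into another with the same $f(p)$ and $df_p$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Parallel spinors on the cylinder}
\label{secspinor}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this last section $\kappa=0$ and the Gauss equation is not assumed.
Our conventions for spinors are those of \cite{BGM}.
Let $e_0,\dots,e_n$ be the standard basis of $\RR\oplus\RR^n$, with
$\eps_0=1$, and let Clifford multiplication satisfy $v\cdot v=-\la v,v\ra$.
As the spinor module of $\RR^n$ we use that of $\RR\oplus\RR^n$ if $n$ is even
and its positive half if $n$ is odd, with the multiplication
$v\bullet\sigma=e_0\cdot v\cdot\sigma$.
Then $v\bullet w\bullet\sigma=v\cdot w\cdot\sigma$ for $v,w\in\RR^n$.
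In a spin frame over $\theta$ a spinor field on $M$ is a function $\sigma$
with values in this module, and its covariant derivative is
\begin{equation}\label{spin}
d\sigma+\frac12\sum_{1\le j<k\le n}\eps_j\,\omega^k_j\;
e_j\bullet e_k\bullet\sigma ,
\end{equation}
where $\omega^k_j$ is the entry in row $k$ and column $j$.
On the cylinder the same formula holds with $\Omega$, the multiplication
``$\cdot$'', and indices starting at $0$.
Since $M$ is a deformation retract of $\cZ_0$, a spin structure on $M$ is the
restriction of a unique one on $\cZ_0$.

\begin{thm}[{\cite[Thm.~8.1]{BGM}}]
Let $(M,g)$ be a semi-Riemannian spin manifold, let $A$ be a symmetric
solution of \eqref{codazzi}, and let $\psi$ be a spinor field with
$\nabla_X\psi=\frac12A(X)\bullet\psi$ for all $X\in TM$.

Then $\psi$ is the restriction of a parallel spinor on $\cZ_0$ with the metric
$dt^2+g((\id-tA)^2\,\cdot\,,\,\cdot\,)$.
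\end{thm}

\begin{proof}
If $\theta$ is replaced by $h\theta$, where $h$ is a local function on $M$
with values in $\mathrm{SO}(r,s)$, then $\Theta$ is replaced by
$\operatorname{diag}(1,h)\,\Theta$.
So the transition functions of the spin structure of $M$, taken independent of
$t$, also define the spin structure of $\cZ_0$.
Consequently the local components $\sigma$ of $\psi$, taken independent of
$t$, define a spinor field $\Psi$ on $\cZ_0$ which extends $\psi$.

By Remark~\ref{onlycodazzi} the Levi-Civita matrix of $\cZ_0$ is the matrix
$\Omega$ in \eqref{frame}, and $\alpha_t=\alpha$ because $\kappa=0$.
Hence $\nabla\Psi$ is represented by
$$
d\sigma+\frac12\sum_{1\le j<k\le n}\eps_j\,\omega^k_j\;e_j\cdot e_k\cdot\sigma
-\frac12\sum_{k=1}^n\alpha^k\,e_0\cdot e_k\cdot\sigma .
$$
By \eqref{spin} this is the pull-back of the 1-form on $M$ which represents
$X\mapsto\nabla_X\psi-\frac12A(X)\bullet\psi$, and so it vanishes.
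\end{proof}

Without the Codazzi-Mainardi equation the extension problem is of a different
nature.
In the Riemannian case Ammann, Moroianu and Moroianu \cite{AMM} showed that an
ambient metric with a parallel spinor extending $\psi$ exists for real
analytic data, but need not exist for smooth data.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
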